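\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
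\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Zero-cycles over extensions of minimal degree]
{Weak approximation for zero-cycles over extensions of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: 0-cycle, weak approximation, Brauer--Manin obstruction, Selmer group}
\thanks{\textit{MSC 2020}: 14G12 (11G10, 11G35, 14C25)}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field, with a 0-cycle of degree $1$ and torsion-free N\'eron--Severi group. Assuming that Tate--Shafarevich groups are finite, we prove that local 0-cycles in the Albanese kernel can be approximated modulo $n$ over a solvable extension of the least degree allowed by the norm map. This degree divides $n$. We also construct infinite towers in which the defect of weak approximation stays constant. The results cover K3 surfaces, abelian varieties and varieties of general type, with no genericity hypothesis.
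\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a number field $k$. One would like to know which families of 0-cycles over the completions $k_v$ can be approximated by a 0-cycle over $k$. According to a conjecture of J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, K. Kato and S. Saito \cite{CTS81,KS86,CT95}, the only constraints come from the Brauer group. More precisely, the complex
$$\varprojlim_n\CH_0(X)/n\To\prod_{v}\varprojlim_n\CH_0'(X_{k_v})/n\To\Hom(\Br(X),\Q/\Z)\leqno(\textup{E})$$
should be exact. For a curve this follows from the finiteness of the Tate--Shafarevich group of the jacobian \cite{Sai89}. Y. Harpaz and O. Wittenberg proved it for compactifications of homogeneous spaces of connected linear groups, and showed that it passes from rationally connected fibres to the total space of a fibration over the line \cite{HW16,HW20}. Over global function fields, Z. Tian and Z. Xu recently proved a cohomological form of it for separably rationally connected varieties with a smooth model \cite{TX26}.

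Much less is known for varieties carrying a holomorphic 2-form. Y. Liang \cite{Lia20} showed that weak approximation for 0-cycles is compatible with products whose factors may be K3 surfaces. He has to assume the property for each factor over all finite extensions of $k$ linearly disjoint from a fixed one. Here we construct global 0-cycles with prescribed local behaviour, without assuming any approximation property of $X$.

\begin{thm*}
Assume that abelian varieties over $k$ have finite Tate--Shafarevich groups. Suppose that $X$ has a 0-cycle of degree $1$ and that its geometric N\'eron--Severi group is torsion-free. Let $n\geq1$, let $S$ be a finite set of places, and for $v\in S$ let $z_v$ be a class in the Albanese kernel of $X_{k_v}$.

Then there are a solvable extension $L/k$ of degree dividing $n$, in which the places of $S$ split completely, and a class in the Albanese kernel of $X_L$ which is congruent to $z_v$ modulo $n$ at every place above every $v\in S$.
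\end{thm*}

This is a consequence of Theorem \ref{main}, which produces extensions of prime degree over which a family can be approximated as soon as its norm to $k$ can. The same theorem gives the following complements.
\begin{itemize}
\item[-] The least possible degree of $L$ is exactly the order of $(z_v)$ modulo global classes (Corollary \ref{degree}).
\item[-] In suitable infinite towers the global classes have constant index among the local ones, although the local groups grow exponentially with the degree (Corollary \ref{tower}).
\item[-] If $X$ is simply connected and its local groups satisfy the expected finiteness, then the $\ell$-primary part of (E) is exact over $k$ if and only if it is exact over these extensions (Corollary \ref{E}).
\end{itemize}
The earlier results closest to ours are the following.
\begin{itemize}
\item[-] L. Moret-Bailly's theorem \cite{MB89} gives approximation over some finite extension split at $S$. It is unconditional, but it neither bounds the degree nor gives a solvable extension.
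\item[-] E. Ieronymou \cite{Ier21} for K3 surfaces, and F. Balestrieri and R. Newton \cite{BN21} for Kummer varieties, deduce statements on 0-cycles from conjectural statements on rational points.
\item[-] E. Gazaki and A. Koutsianas \cite{GK22} construct global 0-cycles with prescribed local classes on certain self-products of CM elliptic curves.
\item[-] Under the finiteness of Tate--Shafarevich groups, Y. Harpaz and A. Skorobogatov \cite{HS16} prove the Hasse principle for certain Kummer varieties. J.-L. Colliot-Th\'el\`ene, F. Scavia and A. Skorobogatov \cite{CTSS26} study 0-cycles of degree $1$ on surfaces dominated by products of hyperelliptic curves.
\end{itemize}
Our results fall short of the conjecture. They are conditional on the finiteness of Tate--Shafarevich groups, and they do not prove that (E) is exact over $k$ itself; see \S\ref{last}.

The proof first replaces $X$ by a variety $Y$ with $H_1(Y)=0$, namely the total space of a family of Prym varieties. Curves on $Y$ have jacobians with large and independent Galois images. We twist finitely many of these jacobians by one character, so that each acquires a Selmer group of dimension one with a prescribed generator. The Cassels--Tate pairing then forces this generator to come from a point. That last idea is due to H. P. F. Swinnerton-Dyer \cite{SD01}. The control of Selmer groups by auxiliary primes and the use of dihedral extensions come from B. Mazur and K. Rubin \cite{MR07,MR10}, and the use of a multiplicative place from \cite{HS16}. Over the algebraic closure of a finite field, C. Schoen \cite{Sch98} used the monodromy of ample sections for a related purpose.

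We fix terminology in \S\ref{notions}, state the main result and derive its consequences in \S\ref{results}, and give the proof in \S\ref{proof}.

\section{Terminology and basic notions}\label{notions}

\subsection{Notation}
Throughout, $k$ is a number field, $S$ is a finite set of places of $k$, and $\ell$ is a prime number. For a finite extension $K/k$ we write $S_K$ for the set of places above $S$. We say that $K$ is \emph{split at $S$} if every place of $S$ splits completely in $K$, and that $K$ is \emph{solvable} if its Galois closure is. The absolute Galois group of a field $F$ is $\Gamma_F$. For an abelian group $A$ we put $A/n=A/nA$.

Let $V$ be a smooth projective geometrically integral $k$-variety. We fix an embedding $k\subset\CC$ and put $H_1(V)=H_1(V(\CC),\Z)$. This group is torsion-free if and only if the geometric N\'eron--Severi group of $V$ is. For a field $F\supset k$, we denote by $A_0(V_F)\subset\CH_0(V_F)$ the subgroup of classes of degree $0$, and by
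$$T(V_F)=\ker\big(A_0(V_F)\To\Alb_V(F)\big)$$
the Albanese kernel. If $H_1(V)=0$, then $T=A_0$.

We shall use the following hypothesis.
$$\textit{Every abelian variety over $k$ has a finite Tate--Shafarevich group.}\leqno(\sha)$$
By Weil restriction it implies the same statement over every finite extension of $k$.

\subsection{The Brauer--Manin pairing}
A class $b\in\Br(V)$ is paired with a family $(z_v)$ of local 0-cycles by adding the local invariants of the classes $b(z_v)\in\Br(k_v)$. This defines the second map of (E). In that complex, $\CH_0'$ is $\CH_0$ at a finite place, and $\CH_0$ modulo norms from $\CC$ at an archimedean place. The \emph{$\ell$-primary part} of (E) is obtained by letting $n$ run over the powers of $\ell$ and replacing $\Br(V)$ by its $\ell$-primary subgroup $\Br(V)\{\ell\}$. See \cite[\S1]{Wit12}.

\subsection{Approximation of 0-cycles}
\begin{defn}
Let $K/k$ be a finite extension and let $n\geq1$. A family
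$$(z_w)\in\bigoplus_{w\in S_K}T(V_{K_w})/n$$
is \emph{approximable over $K$} if it is the image of an element of $T(V_K)$. Its \emph{norm} is the family $\big(\sum_{w|v}N_{K_w/k_v}z_w\big)_{v\in S}$.
\end{defn}
The norm of a family approximable over $K$ is approximable over $k$. If $K$ is split at $S$, then $T(V_{K_w})=T(V_{k_v})$ for $w|v$, and the norm is simply $\big(\sum_{w|v}z_w\big)_v$.

\section{Main results and consequences}\label{results}

In this section $X$ is a smooth projective geometrically integral $k$-variety which has a 0-cycle of degree $1$ and for which $H_1(X)$ is torsion-free.

\begin{thm}\label{main}
Assume $(\sha)$. Let $n$ be a power of $\ell$, and for each $v\in S$ let $\Lambda_v\subset T(X_{k_v})/n$ be a finite subgroup. Then there is a solvable extension $L/k$ of degree $\ell$, split at $S$, with the following property: a family
$$(z_w)\in\bigoplus_{v\in S}\bigoplus_{w|v}\Lambda_v$$
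is approximable over $L$ if and only if its norm is approximable over $k$.

One may require $L/k$ to be totally ramified at some finite place outside any given finite set. In particular there are infinitely many such $L$.
\end{thm}

\begin{rem}
The condition on $H_1$ holds for K3 surfaces, smooth complete intersections, rationally connected varieties, curves and abelian varieties, and for all products of these. There is no condition on Brauer groups, endomorphisms, Galois images or reduction types.
\end{rem}

\begin{cor}\label{degree}
Assume $(\sha)$. Let $n\geq1$ and $z\in\bigoplus_{v\in S}T(X_{k_v})/n$. Let $m$ be the least positive integer such that $mz$ is approximable over $k$, so that $m$ divides $n$. Then $z$ becomes approximable over a solvable extension of degree $m$ which is split at $S$. The degree of any finite extension over which $z$ becomes approximable is a multiple of $m$.
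\end{cor}

\begin{proof}
The norm of the restriction of $z$ to $K$ is $[K:k]z$, which gives the last assertion. It is therefore enough to find an extension whose degree divides $m$. We argue by induction on $m$, over all number fields satisfying $(\sha)$.

Let $\ell$ divide $m$ and put $z'=(m/\ell)z$. Write $n=n'\ell^a$ with $n'$ prime to $\ell$. Since $\ell z'$ is approximable over $k$, so is $z'$ modulo $n'$. Apply Theorem \ref{main} modulo $\ell^a$, with $\Lambda_v$ generated by $z'_v$. The restriction of $z'$ to $L$ has norm $\ell z'$, so it is approximable modulo $\ell^a$, and hence modulo $n$. Thus the integer attached to $z$ over $L$ divides $m/\ell$, and the induction hypothesis applies to $X_L$ and $S_L$.
\end{proof}

\begin{rem}
Suppose that $H_1(X)=0$. Subtracting a multiple of a global 0-cycle of degree $1$, we see that Corollary \ref{degree} applies to all families of local 0-cycles of equal degree. For example, let $X$ be a K3 surface over $\Q$ with a rational point, and choose a connected component of $X(\R)$. Under $(\sha)$ there is a 0-cycle of degree $1$, over $\Q$ or a real quadratic field, which at each real place has odd degree on that component and even degree on all the others.
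\end{rem}

Let $n$ be a power of $\ell$, and for $v\in S$ let $A_v$ be a finite quotient of $T(X_{k_v})/n$. One can always take the image in $H^{2d}(X_{k_v},\mu_n^{\otimes d})$, where $d=\dim X$, as in the cohomological form of the conjecture \cite{CT99}. For $K/k$ split at $S$, the \emph{defect} is the finite group
$$D(K)=\operatorname{coker}\Big(T(X_K)\To\bigoplus_{v\in S}\bigoplus_{w|v}A_v\Big).$$

\begin{cor}\label{tower}
Assume $(\sha)$. There is an infinite tower $k=L_0\subset L_1\subset\cdots$ of solvable extensions split at $S$, with $[L_i:k]=\ell^i$, such that all the norm maps $D(L_i)\to D(k)$ are isomorphisms.
\end{cor}

\begin{proof}
It suffices to construct $L=L_1$. Choose a finitely generated subgroup $N\subset T(X)$ which has the same image in $\bigoplus_v A_v$ as $T(X)$. Choose finite subgroups $\Lambda_v\subset T(X_{k_v})/n$ which map onto $A_v$ and contain the image of $N$. Let $L$ be given by Theorem \ref{main}.

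The norm map $D(L)\to D(k)$ is clearly onto. Consider a family in $\bigoplus_v\bigoplus_{w|v}A_v$ whose norm is the image of some $y\in N$. Lift its components to the groups $\Lambda_v$. After adjusting one lift above each $v$, the norm of the lifted family is the image of $y$ in $\bigoplus_v\Lambda_v$. By the theorem this family is approximable over $L$.
\end{proof}

\begin{cor}\label{E}
Assume $(\sha)$ and $H_1(X)=0$. Suppose that $S$ contains the archimedean places, the places above $\ell$ and the places of bad reduction of $X$, and that $A_v=\varprojlim_a A_0(X_{k_v})/\ell^a$ is finite for $v\in S$. Then there are infinitely many solvable extensions $L/k$ of degree $\ell$ such that the $\ell$-primary part of $(\textup{E})$ is exact for $X_L$ if and only if it is exact for $X$.
\end{cor}

\begin{proof}
We have $A_v=A_0(X_{k_v})/n$ for a large power $n$ of $\ell$. Let $K/k$ be split at $S$. For $w\notin S_K$, the group $A_0(X_{K_w})/\ell$ is isomorphic to the corresponding group of the special fibre \cite{SS10}. The latter vanishes by unramified class field theory \cite{KS83}, since $H_1(X)=0$. A family orthogonal to $\Br(K)$ has constant degree \cite[Remarque 1.1]{Wit12}, and $X$ has a 0-cycle of degree $1$. So the $\ell$-primary part of (E) is exact for $X_K$ if and only if the map
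$$D(K)\To\Hom\big(\Br(X_K)\{\ell\}/\Br(K)\{\ell\},\Q/\Z\big)$$
is injective.

Take $L=L_1$ as in Corollary \ref{tower}, totally ramified at a place outside $S$. The module $H=H^2(X_{\bar k},\Q_\ell/\Z_\ell(1))$ is unramified at that place, so $H^{\Gamma_L}=H^{\Gamma_k}$. Since $H_1(X)=0$ and $X$ has a 0-cycle of degree $1$, the Hochschild--Serre spectral sequence identifies $H^{\Gamma_K}$ with $H^2(X_K,\Q_\ell/\Z_\ell(1))$ modulo constants. Hence $\Br(X_L)\{\ell\}$ is generated by constants and by classes coming from $X$. By the projection formula, the isomorphism $D(L)\to D(k)$ identifies the kernels of the above maps for $K=L$ and $K=k$.
\end{proof}

\begin{rem}
The finiteness of the groups $A_v$ in Corollary \ref{E} is part of a conjecture of Colliot-Th\'el\`ene \cite{CT95}. It is not used anywhere else in the paper.
\end{rem}

\section{Proof of the main theorem}\label{proof}

\subsection{Preliminaries for the proof}
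We freely use the moving lemma for 0-cycles on smooth varieties. We also use two further standard results.
\begin{itemize}
\item[-] If $V$ is smooth and projective over $k_v$, the map $V(k_v)\to\CH_0(V)/n$ is locally constant \cite[Lemme 1.8]{Wit12}.
\item[-] A Hilbert set of $k$-points of a smooth $k$-rational variety is dense in the product of the local points at any finite set of places \cite{Eke90}.
\end{itemize}

\subsubsection{Families of curves}
A theta characteristic on a curve defines a quadratic form $q$ on the 2-torsion of its jacobian which refines the Weil pairing. We write $\mathrm{O}(q)$ for its orthogonal group. We say that an abelian variety over a non-archimedean local field has \emph{nodal reduction} if the special fibre of its N\'eron model is a connected semi-abelian variety of toric rank $1$.

\begin{lem}\label{curves}
Let $V$ be a smooth projective geometrically integral $k$-variety of dimension $d\geq2$. Let $Z\subset V$ and $Z_v\subset (V\setminus Z)_{k_v}$, for $v\in S$, be finite reduced closed subschemes. There are a dense open subset $U$ of a product $B$ of projective spaces, a smooth projective family $\cC\to U$ of geometrically connected curves of genus $g\geq5$, and a morphism $\cC\to V$ with the following properties.
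\begin{enumerate}
\item[(a)] The projection $Z\times U\to V$ factors through a $U$-morphism $Z\times U\to\cC$. For each $v\in S$ there is $b_v\in U(k_v)$ such that $Z_v\to V$ factors through $\cC_{b_v}$.
\item[(b)] Some line bundle on $\cC$ restricts to a theta characteristic on every fibre.
\item[(c)] For a complex fibre $C$, the map $H_1(C)\to H_1(V)$ is onto, and the coinvariants of its kernel under $\pi_1(U(\CC))$ vanish.
\item[(d)] If $H_1(V)=0$, the monodromy group of $H_1(C)/p$ is $\Sp_{2g}(\F_p)$ for every odd prime $p$, and is $\mathrm{O}(q)$ for $p=2$.
\item[(e)] For infinitely many finite places $\fp$, there are a non-empty open subset of $U(k_\fp)$ over which the jacobians have good reduction, and another over which they have nodal reduction.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:V'\to V$ be the blow-up of $Z$, with exceptional divisor $E$. Let $H$ be ample on $V$ and let $a$ be a large integer. Put
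$$H_1'=\pi^*(2aH-K_V)-E,\qquad H_i'=\pi^*(2aH)-E\quad(2\leq i\leq d-1).$$
These divisors are very ample. Let $B=\prod_i|H_i'|$, and let $\cC\to U$ be the family of those complete intersections which are smooth curves. By adjunction their canonical class is the restriction of $\pi^*(2a(d-1)H)$. This gives (b), and $g\geq5$ for large $a$.

Each $H_i'$ restricts to a hyperplane on every geometric component of $E$, so each curve meets that component transversally in one point. This gives the first part of (a). For the second part, take a general curve of the same construction applied to $Z\cup Z_v$ over $k_v$. It maps isomorphically onto a member of our family.

Let $W\subset V'$ be a smooth surface cut out over $k$ by members of the first $d-2$ systems. Then $H_1(W)=H_1(V)$. Consider the curves $C$ cut on $W$ by the last system. By Lefschetz theory \cite{Lam81}, the map $H_1(C)\to H_1(W)$ is onto, and its kernel is generated by the vanishing cycles. Up to sign these form one orbit under the monodromy group, which is generated by the corresponding transvections $t_\delta$.

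For large $a$ the last system separates 5-jets at the points of $W\setminus E$, and it has a member whose only singularity is of type $E_6$. Hence there are six vanishing cycles with intersection diagram $E_6$, see \cite{Bea86}. In particular, for each vanishing cycle $\delta$ there is another one $\delta'$ with $\delta\cdot\delta'=\pm1$. Then $\delta=\pm(t_\delta-1)\delta'$, which proves (c).

For (d) we use a theorem of Janssen \cite{Jan83}, as stated in \cite[Th\'eor\`eme 3]{Bea86}. Suppose that a unimodular alternating vanishing lattice contains six vanishing cycles with diagram $E_6$, and that a quadratic refinement $q$ of the form modulo $2$ takes the value $1$ on all vanishing cycles. Then the monodromy group is the full stabiliser of $q$ in $\Sp_{2g}(\Z)$. If $H_1(V)=0$, our vanishing lattice is the unimodular lattice $H_1(C)$. The form $q$ given by (b) is invariant under $\pi_1(U(\CC))$. In particular it is invariant under each $t_\delta$, so $q(\delta)=1$. Assertion (d) follows by reduction modulo $p$.

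Finally, take a Lefschetz pencil on $W$ defined over $k$, and a singular member with parameter $t_0$. It has one node, and it is geometrically irreducible because its vanishing cycle is not homologous to zero. Let $\fp$ be a place of large norm at which $k(t_0)$ embeds in $k_\fp$. If $t-t_0$ is a uniformiser of $k_\fp$, the member with parameter $t$ has a regular model whose special fibre is geometrically irreducible with one node. Its jacobian has nodal reduction. If $t$ reduces to the parameter of a smooth member, the reduction is good. Both properties persist for nearby points of $U(k_\fp)$.
\end{proof}

Suppose from now on that $Z$ supports a 0-cycle of degree $1$. Let $\cJ\to U$ be the relative jacobian. By (a) the family has a relative divisor of degree $1$. Therefore $\cC\times_U\cJ$ carries a Poincar\'e bundle, and $\cJ_b(F)=A_0(\cC_b)$ for every field $F\supset k$ and every $b\in U(F)$.

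Push the first Chern class of the Poincar\'e bundle forward to $\cJ\times V$. We obtain a correspondence $\Phi$ whose value at a point of $\cJ_b(F)$ is the image of that point in $A_0(V_F)$. It can be restricted to a smooth subvariety of $\cJ$, and then extended by closure to any smooth projective compactification of that subvariety.

\begin{lem}\label{locconst}
Let $n\geq1$. The image of $\cJ_b(k_v)$ in $A_0(V_{k_v})/n$ is finite, and it is locally constant as a function of $b\in U(k_v)$.
\end{lem}

\begin{proof}
The group $\cJ_b(k_v)/n$ is finite. The map $\cJ(k_v)\to A_0(V_{k_v})/n$ is locally constant, since it factors through $\CH_0/n$ of a smooth compactification of $\cJ_{k_v}$. The projection $\cJ(k_v)\to U(k_v)$ is proper and open. The assertion follows.
\end{proof}

\subsubsection{Removing the Albanese variety}

\begin{lem}\label{prym}
Let $X$ be as in \S\ref{results}, of dimension at least $2$. Suppose that finitely many classes in $T(X)$ and in $T(X_{k_v})$, for $v\in S$, are given. Then there are a smooth projective geometrically integral $k$-variety $Y$ with
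$$\dim Y\geq2,\qquad Y(k)\neq\emptyset,\qquad H_1(Y)=0,$$
and a correspondence from $Y$ to $X$ which maps $A_0(Y_F)$ into $T(X_F)$ for every field $F\supset k$ and has all the given classes in its image.
\end{lem}

\begin{proof}
Apply Lemma \ref{curves} to $X$, where $Z$ supports a 0-cycle of degree $1$ and the given global classes, and $Z_v$ supports the given local classes. Let $\cP$ be the kernel of $\cJ\to\Alb_X\times U$. Since $H_1(X)$ is torsion-free, it is equal to $H_1(\Alb_X)$. By Lemma \ref{curves}(c), $\cP$ is an abelian scheme over $U$, and the first homology of its fibres has vanishing coinvariants. Hence $H_1(\cP(\CC),\Z)$ comes from the zero section.

Let $Y$ be a smooth projective compactification of $\cP$. The map $H_1(\cP(\CC),\Z)\to H_1(Y)$ is onto. The zero section $U\to Y$ extends to the complement of a closed subset of codimension at least $2$ in $B$, and this complement is simply connected. So $H_1(Y)=0$. The zero section also provides rational points, and $\dim Y\geq\dim B\geq2$.

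Every 0-cycle on $Y_F$ can be moved into $\cP_F$, so $\Phi$ sends it to $T(X_F)$. Each given class comes from a point $x\in\cP_b(F)$, where $F$ is $k$ or $k_v$ and $b\in U(F)$. It is then the image of $[x]-[0_b]\in A_0(Y_F)$.
\end{proof}

\subsubsection{Cyclic twists}\label{twists}
For an abelian group $\Lambda$, let
$$I(\Lambda)=\Big\{(x_j)_{j\in\Z/\ell}\in\Lambda^\ell:\ \sum_j x_j=0\Big\}.$$
Let $\sigma$ be the shift $(\sigma x)_j=x_{j-1}$, and put $\lambda=\sigma-1$. For $x\in I(\Lambda)$, the solutions $y\in I(\Lambda)$ of $\lambda y=x$ are given by
\begin{equation}\label{solve}
y_j=y_0-(x_1+\dots+x_j),\qquad \ell y_0=\sum_{j=1}^{\ell-1}(\ell-j)x_j.
\end{equation}
Consequently $\mu(x)=-\sum_j jx_j$ defines an isomorphism
\begin{equation}\label{mu}
\mu:I(\Lambda)/\lambda I(\Lambda)\xrightarrow{\ \sim\ }\Lambda/\ell.
\end{equation}

Let $J$ be a principally polarised abelian variety over a field $K$ of characteristic $0$. Put $M=J[\ell]$, and let $\delta:J(K)\to H^1(K,M)$ be the Kummer map. A character $\chi:\Gamma_K\to\Z/\ell$ defines a cyclic \'etale algebra $K_\chi$ of degree $\ell$. We put
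$$J_\chi=\ker\big(N:R_{K_\chi/K}J\To J\big).$$
Thus $J_\chi(\bar K)=I(J(\bar K))$, with the Galois action twisted by $\sigma^\chi$. The endomorphism $\lambda$ of $J_\chi$ is an isogeny dividing $\ell$, and its kernel is the diagonal copy of $M$. It gives a second Kummer map $\delta_\chi:J_\chi(K)\to H^1(K,M)$. For $\ell=2$, the variety $J_\chi$ is the quadratic twist and $\lambda=-2$.

\begin{lem}\label{kummer}
\textup{(i)} If $\chi=0$, then $\delta_\chi=\delta\circ\mu$. In particular $\im\delta_\chi=\im\delta$.

\textup{(ii)} A point $P\in J(K)$ is a norm from $J(K_\chi)$ if and only if $\delta(P)\in\im\delta_\chi$.
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{solve}. For (ii), the diagonal $J\to R_{K_\chi/K}J$ followed by the norm is multiplication by $\ell$. So the obstruction in $H^1(K,J_\chi)$ to $P$ being a norm is the image of $\delta(P)$. The kernel of $H^1(K,M)\to H^1(K,J_\chi)$ is $\im\delta_\chi$.
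\end{proof}

Now let $K$ be a local field. The Weil pairing gives a perfect symmetric pairing $\langle\ ,\ \rangle$ on $H^1(K,M)$. It is the bilinear form of a quadratic form $Q$ with values in $\Br(K)\subset\Q/\Z$. For $\ell$ odd, take $Q(x)=\frac12\langle x,x\rangle$ in $\Br(K)[\ell]$. For $\ell=2$, take the form which Poonen and Rains \cite[\S4]{PR12} attach to the theta group of the pull-back of the Poincar\'e bundle by the diagonal. A subspace is \emph{isotropic} if $Q$ vanishes on it. We need three facts.
\begin{itemize}
\item[-] The subspace $\im\delta$ is isotropic and equal to its own orthogonal complement \cite[\S4]{PR12}.
\item[-] For a class $x$ defined over a number field, $\sum_vQ(x_v)=0$. This is the reciprocity law for the Brauer group.
\item[-] For $\ell=2$, the forms attached to $J$ and $J_\chi$ agree, because $-1$ acts trivially on the theta group \cite[\S5]{Mor19}.
\end{itemize}

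\begin{lem}\label{local}
Let $K$ be a non-archimedean local field of residue characteristic different from $\ell$.

\textup{(i)} If $J$ has good or nodal reduction and $\chi$ is unramified, then $\im\delta_\chi=\im\delta=H^1_{\mathrm{nr}}(K,M)$.

\textup{(ii)} If $M^{\Gamma_K}=0$, then $H^1(K,M)=0$.

\textup{(iii)} Suppose that $J$ has good reduction, that $\dim M^{\Gamma_K}=1$, and that $\chi$ is ramified. Then $H^1(K,M)$ is a plane, and $\im\delta_\chi$ is its only isotropic line other than $H^1_{\mathrm{nr}}(K,M)$. In particular this line does not depend on $\chi$.
\end{lem}

\begin{proof}
Put $h=\dim M^{\Gamma_K}$. Each of $\im\delta$, $\im\delta_\chi$ and $H^1_{\mathrm{nr}}(K,M)$ has dimension $h$. By local duality and the Euler characteristic formula, $H^1(K,M)$ has dimension $2h$. This gives (ii).

In case (i) the N\'eron models of $J$ and $J_\chi$ have connected special fibres. Their groups of points over the maximal unramified extension are therefore $\ell$-divisible. So both images are unramified, and we conclude by comparing dimensions.

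In case (iii), let $m$ generate $M^{\Gamma_K}$, and view it as a point of $J_\chi(K)$. Suppose that $\ell$ is odd. Then $y=(-jm)_j$ lies in $I(J(\bar K))$ and satisfies $\lambda y=m$. Hence $\delta_\chi(m)=\chi\cup m$. This class is ramified, and it is isotropic because the Weil pairing is alternating. Suppose that $\ell=2$. Inertia acts on $J_\chi[4]$ through $\pm1$, non-trivially, so $\delta_\chi(m)$ is ramified. It is isotropic by the facts recalled above.

Finally, let $x=\delta_\chi(m)$ and let $u$ be a non-zero unramified class. Then $Q(x+u)=\langle x,u\rangle\neq0$. So there is no further isotropic line.
\end{proof}

We call an \emph{admissible pair} a field $k'$ together with a non-zero character $\chi:\Gamma_{k'}\to\Z/\ell$, subject to the following conditions. If $\ell=2$, then $k'=k$. If $\ell$ is odd, then $k'/k$ is quadratic and its non-trivial automorphism $c$ sends $\chi$ to $-\chi$. In the second case the field $L'=k'_\chi$ is a dihedral extension of $k$ of degree $2\ell$. In both cases $L'=L\otimes_kk'$ for a solvable extension $L/k$ of degree $\ell$.

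The next lemma is where $(\sha)$ produces points. For odd $\ell$ it is a special case of the parity argument in \cite{MR07}; we give a direct proof.

\begin{lem}\label{parity}
Assume $(\sha)$. Let $J$ be the jacobian of a curve over $k$ with a theta characteristic defined over $k$, and let $(k',\chi)$ be an admissible pair. If the $\lambda$-Selmer group of $J_\chi$ over $k'$ has dimension $1$, then it is equal to $\delta_\chi(J_\chi(k'))$.
\end{lem}

\begin{proof}
Let $\sha$ be the $\ell$-primary part of the Tate--Shafarevich group of $J_\chi$ over $k'$. We must exclude the possibility that $\dim\sha[\lambda]=1$.

Let $\ell=2$. The theta characteristic defines a symmetric theta divisor on $J$ over $k$, and this divisor descends to $J_\chi$. By a theorem of Tate (see \cite{PS99}), the Cassels--Tate pairing on $\sha$ is then alternating. It is perfect, so $\dim\sha[2]$ is even.

Let $\ell$ be odd. The variety $J_\chi$ is obtained by base change from $\ker(R_{L/k}J\to J)$. This is the twist of $J$ by the lattice $I(\Z)$, on which the dihedral group acts through $\sigma$ and the reflection $\tau:j\mapsto-j$. In particular $c$ acts on $\sha$, and $c\sigma=\sigma^{-1}c$.

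Identify $I(\Z)$ with $R=\Z[\zeta_\ell]$ so that $\sigma$ is multiplication by $\zeta_\ell$ and $\tau(x)=-\bar x$. The element $\partial=(\zeta_\ell-\zeta_\ell^{-1})^{\ell-2}$ generates the different, and $\bar\partial=-\partial$. So $\operatorname{Tr}(\partial^{-1}x\bar y)$ is a unimodular alternating form on $R$. It is preserved by $\sigma$ and changes sign under $\tau$. Together with the principal polarisation of $J$ it defines a $k'$-isomorphism $\psi:J_\chi\to J_\chi^\vee$ such that
$$\psi^\vee=-\psi,\qquad\sigma^\vee\psi\sigma=\psi,\qquad{}^c\psi=-\psi.$$
The Cassels--Tate pairing is functorial, and it is antisymmetric with respect to duality \cite{Fla90,PS99}. Hence $\beta(x,y)=\langle x,\psi y\rangle_{\mathrm{CT}}$ is a perfect \emph{symmetric} pairing on $\sha$, and for $r\in R$ we have
$$\beta(rx,y)=\beta(x,\bar ry),\qquad\beta(cx,cy)=-\beta(x,y).$$

If $\dim\sha[\lambda]=1$, then $\sha$ is a non-zero cyclic module over the discrete valuation ring $R\otimes\Z_\ell$. As $\ell$ is odd, it has a generator $x$ with $cx=\pm x$. For every $r\in R$ we get
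$$\beta(x,rx)=-\beta(cx,\bar r\,cx)=-\beta(x,\bar rx)=-\beta(x,rx).$$
Thus $\beta=0$, a contradiction.
\end{proof}

\subsubsection{Simultaneous control of Selmer groups}
Let $J_1,\dots,J_r$ be jacobians of curves of genus $g\geq5$ over $k$, each with a theta characteristic defined over $k$. Let $q_i$ be the associated quadratic forms. We impose two conditions.
\begin{itemize}
\item[(J1)] For $p\in\{2,\ell\}$, the image of $\Gamma_k$ in $\prod_i\Aut(J_i[p])$ contains $\prod_iG_i$. Here $G_i=\mathrm{O}(q_i)$ if $p=2$, and $G_i=\Sp(J_i[p])$ if $p$ is odd.
\item[(J2)] For each $i$ there is a finite place $\fp_i\notin S$, not dividing $2\ell$, at which $J_i$ has nodal reduction and all the other $J_j$ have good reduction.
\end{itemize}
If $k'/k$ is quadratic and split at $S$, we denote the two places above $v\in S$ by $v^+$ and $v^-$. If $k'=k$, we put $v^+=v$ and ignore everything labelled by the sign $-$.

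\begin{prop}\label{twist}
Assume $(\sha)$, \textup{(J1)} and \textup{(J2)}. Suppose that each index $i$ is given data of one of two kinds:
\begin{enumerate}
\item a point $P_i\in J_i(k)$;
\item a family $(\xi_{i,v})\in\prod_{v\in S}J_i(k_v)$ and a sign $e_i$, which is $+$ if $\ell=2$.
\end{enumerate}
Then there is an admissible pair $(k',\chi)$, with $L'$ split at $S$, such that:
\begin{enumerate}
\item for each index of the first kind, $P_i\in N_{L'/k'}J_i(L')$;
\item for each index of the second kind, there is $x_i\in J_{i,\chi}(k')$ such that, for all $v\in S$, the class $\mu(x_i)\in J_i(k_v)/\ell$ equals $\xi_{i,v}$ at $v^+$ and $e_i\xi_{i,v}$ at $v^-$.
\end{enumerate}
One may require $\chi$ to ramify at a place outside any given finite set.
\end{prop}

\begin{proof}
Steps 1 to 3 apply to $k'=k$ if $\ell=2$, and to any quadratic extension $k'$ split at $S$ if $\ell$ is odd. In the second case let $\varepsilon$ be the character of $k'/k$ and let $J_i^\varepsilon$ be the quadratic twist of $J_i$. Put
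$$M_i^+=J_i[\ell],\qquad M_i^-=J_i^\varepsilon[\ell].$$
From now on $G_i$ denotes the group of (J1) for $p=\ell$.

\medskip\noindent\emph{Step 1. Auxiliary places.}
Choose a finite set $\Sigma$ of places of $k$ containing $S$, the archimedean places, the places above $\ell$, the places ramified in $k'$, and the places of bad reduction of the $J_i$. There is one exception: if $\ell=2$, we require that $\fp_i\notin\Sigma$ for all $i$. Enlarge $\Sigma$, subject to this exception, so that the ring $\mathcal{O}$ of $\Sigma$-integers of $k'$ is principal. Put
$$F=k'\big(\mu_\ell,(\mathcal{O}^*)^{1/\ell}\big),\qquad E=F(M_1^+,\dots,M_r^+).$$
The extension $F/k$ is Galois, solvable, and unramified outside $\Sigma$.

We claim that $\Gal(E/F)$ contains $\prod_iG_i$. For odd $\ell$ this holds because the product is a perfect group. For $\ell=2$, inertia at $\fp_i$ fixes $F$, acts trivially on $M_j^+$ for $j\neq i$, and acts on $M_i^+$ through a non-trivial transvection. The transvections in $\mathrm{O}(q_i)$ are conjugate and generate it. The claim follows, since $\Gamma_F$ is normal in $\Gamma_k$.

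Each $G_i$ is then a normal subgroup of $\Gal(E/k)$, and $M_i^\pm$ is an absolutely simple $G_i$-module. Moreover $H^1(G_i,M_i^\pm)=0$. For odd $\ell$ this is because $-1\in G_i$. For $\ell=2$ it follows from the vanishing of $H^1(\Omega^\pm_{2g}(\F_2),\F_2^{2g})$ for $g\geq5$ \cite{JP76}. By inflation and restriction, $H^1(\Gal(E/k),M_i^\pm)=0$. Hence the restriction map
$$H^1(k,M_i^\pm)\To\Hom(\Gamma_E,M_i^\pm)$$
is injective.

The modules $M_i^+$ and $M_i^-$ are not isomorphic, since an isomorphism would commute with $G_i$ and so be a scalar. It follows that for finite subspaces $W^\pm\subset H^1(k,M_i^\pm)$ the evaluation map
\begin{equation}\label{eval}
\Gamma_E\To\Hom(W^+,M_i^+)\oplus\Hom(W^-,M_i^-)
\end{equation}
is onto. Indeed, its image is a $\Gamma_k$-submodule, and every proper submodule is annihilated by a non-zero element of $W^+$ or of $W^-$.

Let $\fq\notin\Sigma\cup\{\fp_1,\dots,\fp_r\}$ be a place of $k$ which splits completely in $F$. We say that $\fq$ has \emph{type $i$} if its Frobenius fixes exactly a line in $M_i^+$ and no non-zero vector in $M_j^+$ for $j\neq i$. We say that it has \emph{type $0$} if its Frobenius fixes no non-zero vector in any $M_j^+$. Since $\fq$ splits in $k'$, the modules $M_j^+$ and $M_j^-$ are isomorphic over $k_\fq$. We have:

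\smallskip
$(*)$ \emph{Given finite subspaces $W^\pm\subset H^1(k,M_i^\pm)$ and linear forms $\varphi^\pm$ on them, there are infinitely many places $\fq$ of type $i$ for which the localisation maps $W^\pm\to H^1_{\mathrm{nr}}(k_\fq,M_i^\pm)\simeq\F_\ell$ are $\varphi^\pm$, up to non-zero scalars. There are also infinitely many places of type $0$.}
\smallskip

To see this, note that a product of transvections along linearly independent vectors $u_1,\dots,u_s$ has fixed space $\langle u_1,\dots,u_s\rangle^\perp$. The directions of the transvections in $G_j$ span $M_j^+$. Taking $s=2g$ or $s=2g-1$ in each factor, we find an element $\gamma\in\Gamma_F$ with the fixed spaces required for any given type. If $\gamma$ is a Frobenius element at $\fq$, the localisation of an unramified class $x$ is $x(\gamma)\in M_i^\pm/(\gamma-1)$. For $h\in\Gamma_E$ we have $x(h\gamma)=x(h)+x(\gamma)$. By \eqref{eval} we can choose $h$ so that $h\gamma$ gives the forms $\varphi^\pm$. Chebotarev's theorem now proves $(*)$.

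\medskip\noindent\emph{Step 2. Selmer groups.}
Let $\cQ$ be a finite set of places, each of some type, and let $M=M_i^\pm$. Define a subspace $H_v\subset H^1(k_v,M)$ for each place $v$ as follows.
\begin{itemize}
\item[-] For $v\notin\cQ$, it is the image of the Kummer map of $J_i$ or of $J_i^\varepsilon$, according to the sign.
\item[-] For $v\in\cQ$ of type $i$, it is the ramified isotropic line of Lemma \ref{local}(iii).
\item[-] For the other $v\in\cQ$, it is $H^1(k_v,M)=0$.
\end{itemize}
Each $H_v$ is isotropic and equal to its orthogonal complement. Let $\Sel_\cQ(M)$ be the finite group of classes in $H^1(k,M)$ which lie in $H_v$ for all $v$. It does not change if we add to $\cQ$ a place whose type is not $i$.

Let $\fq\notin\cQ$ have type $i$, and let $\varphi$ be the localisation map at $\fq$ on $\Sel_\cQ(M)$. Then
\begin{equation}\label{updown}
\Sel_{\cQ\cup\{\fq\}}(M)=
\begin{cases}
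\ker\varphi&\text{if }\varphi\neq0,\\
\Sel_\cQ(M)\oplus\F_\ell\,\eta,\ \text{with $\eta$ ramified at $\fq$},&\text{if }\varphi=0.
\end{cases}
\end{equation}
Indeed, drop the condition at $\fq$. By Poitou--Tate duality, the image of the resulting group in the plane $H^1(k_\fq,M)$ is its own orthogonal complement, so it is a line. It is isotropic by reciprocity. It is the unramified line exactly when $\varphi\neq0$. Otherwise it is the ramified isotropic line. This proves \eqref{updown}.

\medskip\noindent\emph{Step 3. The character attached to $\cQ$.}
Let $\fq\in\cQ$ and let $\fq'$ be a place of $k'$ above it. The residue field of $\fq'$ contains $\mu_\ell$, and every element of $\mathcal{O}^*$ is an $\ell$-th power in it. As $\mathcal{O}$ is principal, class field theory gives a character $\psi_\fq:\Gamma_{k'}\to\Z/\ell$ which is ramified exactly at $\fq'$ and is trivial at the places above $\Sigma$. Put
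$$\chi=\sum_{\fq\in\cQ}\psi_\fq\quad(\ell=2),\qquad\chi=\sum_{\fq\in\cQ}(\psi_\fq-{}^c\psi_\fq)\quad(\ell\text{ odd}).$$
If $\cQ\neq\emptyset$, then $(k',\chi)$ is admissible. The character $\chi$ is trivial above $\Sigma$ and is ramified exactly above $\cQ$.

Lemmas \ref{kummer}(i) and \ref{local} describe the local conditions defining the $\lambda$-Selmer group of $J_{i,\chi}$ over $k'$. Away from $\cQ$ they are the Kummer conditions of $J_i$. Above $\cQ$ they are the subspaces of Step 2. For odd $\ell$ they are stable under $c$, and we can decompose into eigenspaces. We obtain
\begin{equation}\label{decomp}
\Sel_\lambda(J_{i,\chi}/k')=\Sel_\cQ(M_i^+)\oplus\Sel_\cQ(M_i^-),
\end{equation}
where the second summand is absent for $\ell=2$.

\medskip\noindent\emph{Step 4. The choice of $k'$ for odd $\ell$.}
Run Steps 1 to 3 with the prime $2$ in place of $\ell$. By $(*)$ and \eqref{updown}, we can give each Selmer group the dimension $0$ or $1$, as we wish. Add a place of type $0$ to make the character non-trivial. We get a quadratic character $\varepsilon$, trivial at the places of $S$. The $J_i^\varepsilon$ have no rational 2-torsion, so by Lemma \ref{parity} their ranks are the chosen dimensions. We choose them so that
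$$\operatorname{rk}J_i(k)+\operatorname{rk}J_i^\varepsilon(k)\quad\text{is odd for every }i,$$
and we let $k'$ be the field cut out by $\varepsilon$.

The varieties $J_i$ and $J_i^\varepsilon$ are principally polarised and have no rational $\ell$-torsion. By $(\sha)$, the $\ell$-torsion of their Tate--Shafarevich groups has even dimension. Return now to the prime $\ell$. The sum
$$\dim\Sel_\cQ(M_i^+)+\dim\Sel_\cQ(M_i^-)$$
is odd for $\cQ=\emptyset$. By \eqref{updown} it is odd for every $\cQ$.

\medskip\noindent\emph{Step 5. The choice of $\cQ$.}
Start from $\cQ=\emptyset$ and treat the indices one at a time. For the index $i$ we add only places of type $i$, which do not affect the other indices. We first produce a sign $e$ and a non-zero class $\eta_i\in\Sel_\cQ(M_i^e)$.

Suppose that $i$ is of the first kind. If $\delta(P_i)=0$, then $P_i$ lies in $\ell J_i(k)$ and is a norm for every $\chi$, so we discard this index. Otherwise take $e=+$ and $\eta_i=\delta(P_i)$.

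Suppose that $i$ is of the second kind. Take $e=e_i$ and $M=M_i^e$. For $v\in S$, use the place $v^+$ to identify $M$ with $J_i[\ell]$ over $k_v$. By $(*)$ and \eqref{updown} we may enlarge $\cQ$ until $\Sel_\cQ(M)=0$. Let $W$ be the group obtained from $\Sel_\cQ(M)$ by dropping the conditions at $S$. Since $\Sel_\cQ(M)=0$, Poitou--Tate duality gives an isomorphism
\begin{equation}\label{PT}
W\xrightarrow{\ \sim\ }\bigoplus_{v\in S}H^1(k_v,M)/H_v.
\end{equation}
By $(*)$ there is a new place $\fq$ of type $i$ at which the localisation map on $W$ is a non-zero scalar times the linear form
$$x\longmapsto\sum_{v\in S}\langle\delta(\xi_{i,v}),x_v\rangle.$$
Add $\fq$ to $\cQ$. By \eqref{updown}, the Selmer group is now generated by a class $\eta_i$ ramified at $\fq$. For $x\in W$, reciprocity gives
$$\sum_{v\in S}\langle\eta_{i,v},x_v\rangle=-\langle\eta_{i,\fq},x_\fq\rangle=u\sum_{v\in S}\langle\delta(\xi_{i,v}),x_v\rangle,$$
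where $u\in\F_\ell^*$ does not depend on $x$. After rescaling $\eta_i$, we deduce from \eqref{PT} that $\eta_{i,v}=\delta(\xi_{i,v})$ for all $v\in S$.

In both cases we now remove the rest of the Selmer group. Put
$$a=\dim\Sel_\cQ(M_i^e)-1,\qquad b=\dim\Sel_\cQ(M_i^{-e}).$$
Apply $(*)$ with a form $\varphi^e$ that vanishes on $\eta_i$. By \eqref{updown}, one new place changes $(a,b)$ into any chosen pair $(a\pm1,b\pm1)$ with non-negative entries, and it keeps $\eta_i$ in the Selmer group. For odd $\ell$ the sum $a+b$ is even by Step 4, so we can reach $(0,0)$. For $\ell=2$ there is no $b$, and we simply reduce $a$ to $0$.

When all the indices have been treated, add one place of type $0$ outside the given finite set, and take $\chi$ as in Step 3. By \eqref{decomp}, the group $\Sel_\lambda(J_{i,\chi}/k')$ is the line generated by $\eta_i$. By Lemma \ref{parity}, $\eta_i=\delta_\chi(x_i)$ for some $x_i\in J_{i,\chi}(k')$.

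For an index of the first kind, Lemma \ref{kummer}(ii) shows that $P_i$ is a norm. For an index of the second kind, the restriction of $\eta_i$ to $k'$ lies in the $e_i$-eigenspace of $c$. Its components at $v^+$ and $v^-$ are therefore $\delta(\xi_{i,v})$ and $e_i\delta(\xi_{i,v})$. We conclude by Lemma \ref{kummer}(i).
\end{proof}

\subsection{Proof of the main theorem}
We first prove a more precise statement for varieties with vanishing $H_1$.

\begin{prop}\label{simply}
Assume $(\sha)$. Let $Y$ be a smooth projective geometrically integral $k$-variety of dimension at least $2$, with a 0-cycle of degree $1$ and with $H_1(Y)=0$. Let $n$ be a power of $\ell$. Suppose that $y_1,\dots,y_s\in A_0(Y)$ are given, together with finitely many classes in $A_0(Y_{k_v})/n$ for each $v\in S$.

Then there are finite subgroups $\Lambda'_v\subset A_0(Y_{k_v})/n$ containing the given local classes, and a solvable extension $L/k$ of degree $\ell$ split at $S$, such that:
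\begin{enumerate}
\item[(a)] every family in $\bigoplus_v\bigoplus_{w|v}\Lambda'_v$ of norm $0$ is approximable over $L$;
\item[(b)] each $y_j$ is the norm of an element of $A_0(Y_L)$ whose class at $w$ lies in $\Lambda'_v$ for all $v\in S$ and all $w|v$.
\end{enumerate}
One may require $L/k$ to be totally ramified at a finite place outside any given finite set.
\end{prop}

\begin{proof}
Apply Lemma \ref{curves} to $Y$, where $Z$ supports a 0-cycle of degree $1$ and the $y_j$, and $Z_v$ supports the given local classes. Let $\Lambda'_v$ be the image of $\cJ_{b_v}(k_v)$ in $A_0(Y_{k_v})/n$. It contains the given classes. By Lemma \ref{locconst} it is finite, and it is also the image of $\cJ_b(k_v)$ for all $b$ in a neighbourhood $\mathcal{U}_v$ of $b_v$. Choose generators $\xi^1,\dots,\xi^t$ of $\bigoplus_{v\in S}\Lambda'_v$.

Take one index $i$ for each $y_j$. Take one further index for each pair $(\xi^h,e)$, where $e$ is a sign, equal to $+$ if $\ell=2$. Let $r$ be the total number of indices.

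By Lemma \ref{curves}(e) we can choose distinct places $\fp_1,\dots,\fp_r$, outside $S$ and prime to $2\ell$, at which (J2) is implied by a non-empty open condition on a point of $U^r$. By Lemma \ref{curves}(d), the geometric monodromy group over $U^r$ of the $p$-torsion of the $r$ jacobians is $\prod_iG_i$, for $p\in\{2,\ell\}$. Hilbert's irreducibility theorem with weak approximation gives $(b_1,\dots,b_r)\in U(k)^r$ such that $b_i\in\mathcal{U}_v$ for all $i$ and all $v\in S$, and such that the jacobians $J_i=\cJ_{b_i}$ satisfy (J1) and (J2).

If $i$ corresponds to $y_j$, choose $P_i\in J_i(k)$ mapping to $y_j$; this is possible by Lemma \ref{curves}(a). If $i$ corresponds to $(\xi^h,e)$, put $e_i=e$ and choose $\xi_{i,v}\in J_i(k_v)$ mapping to the $v$-component of $\xi^h$. Let $(k',\chi)$ be given by Proposition \ref{twist}, and write $L'=L\otimes_kk'$ as before. If $\chi$ ramifies above a place of $k$, then that place is totally ramified in $L$.

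We prove (b). We know that $P_i$ is a norm from $L'$ to $k'$. Hence $[k':k]P_i$ is a norm from $L$ to $k$. So is $\ell P_i$, and therefore $P_i=N_{L/k}P_i'$ for some $P_i'\in J_i(L)$. The image of $P'_i$ in $A_0(Y_L)$ has norm $y_j$. Its local classes lie in $\Lambda'_v$ because $b_i\in\mathcal{U}_v$.

We prove (a). Let $\Lambda''$ be the direct sum of the groups $\Lambda'_v$ over the places of $S_{k'}$. After choosing a place of $L'$ above each of these, we identify $I(\Lambda'')$ with the group of families over $L'$ which have components in the $\Lambda'_v$ and have norm $0$ in $\Lambda''$. The points of $J_{i,\chi}(k')\subset J_i(L')$ define classes in $A_0(Y_{L'})$. Let $N\subset I(\Lambda'')$ be the subgroup generated by their images, for all $i$. It is stable under $\sigma$.

By Proposition \ref{twist}, the subgroup $\mu(N)\subset\Lambda''/\ell$ contains all the $\xi^h$ if $\ell=2$, and all the pairs $(\xi^h,\pm\xi^h)$ if $\ell$ is odd. In both cases $\mu(N)=\Lambda''/\ell$. By \eqref{mu} this means that
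$$I(\Lambda'')=N+\lambda I(\Lambda'').$$
The operator $\lambda$ is nilpotent on the finite $\ell$-group $I(\Lambda'')$, so $N=I(\Lambda'')$.

This proves (a) for $\ell=2$, where $L=L'$. For odd $\ell$, the places of $L$ above $v$ correspond bijectively to the places of $L'$ above $v^+$. Given a family of norm $0$ over $L$, put it at the places above the $v^+$, and put $0$ at the places above the $v^-$. The resulting family lies in $N$, so it comes from a class in $A_0(Y_{L'})$. The norm of that class to $L$ has the required local components.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $\dim X\leq1$, the Albanese kernels vanish and any solvable extension of degree $\ell$ with the required splitting and ramification will do. Suppose that $\dim X\geq2$. The elements of the finite group $\bigoplus_v\Lambda_v$ which are approximable over $k$ form a subgroup. Choose $z_1,\dots,z_s\in T(X)$ whose images generate it.

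By Lemma \ref{prym} there are a variety $Y$ and a correspondence $\Phi$ such that $z_j=\Phi(y_j)$ with $y_j\in A_0(Y)$, and such that every element of $\Lambda_v$ lifts to $A_0(Y_{k_v})/n$. Apply Proposition \ref{simply} to the $y_j$ and to one lift of each element of each $\Lambda_v$. We get an extension $L$ and subgroups $\Lambda'_v$ with $\Phi(\Lambda'_v)\supset\Lambda_v$. Recall that $\Phi$ commutes with extension of scalars and with norms.

Let $(z_w)$ be a family with components in the $\Lambda_v$ whose norm is approximable over $k$. This norm is the image of $\Phi(y)$ for some integral combination $y$ of the $y_j$. By (b) we can write $y=N_{L/k}y'$, where the local classes of $y'\in A_0(Y_L)$ lie in the $\Lambda'_v$.

The family $(z_w-\Phi(y'))_w$ has norm $0$ and has components in the $\Phi(\Lambda'_v)$. It lifts to a family of norm $0$ with components in the $\Lambda'_v$: above each $v$, lift all the components but one, and take minus their sum for the last. By (a) this lift is the image of some $y''\in A_0(Y_L)$. Then $\Phi(y'+y'')\in T(X_L)$ has image $(z_w)$.

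Conversely, the norm of a family approximable over $L$ is always approximable over $k$.
\end{proof}

\subsection{A remark on the ground field}\label{last}
Hypothesis $(\sha)$ is used only for the auxiliary jacobians $J_i$, their quadratic twists, and the varieties $J_{i,\chi}$. No Selmer group of $\Alb_X$ or of its twists enters the proof. This is why abelian varieties with complex multiplication are covered, although twisting need not change the parity of their rank.

The new points $x_i$ have norm $0$, so they give no new 0-cycles over $k$. For $H_1(X)=0$, the conjecture predicts that the group $D(k)$ of Corollary \ref{E} is detected by $\Br(X)$. Our results show that this group need not grow in a tower, and that each of its elements is killed by an extension whose degree is the order of that element. They do not determine the group itself.

\end{document}
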